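# On the ensemble sampled by the Car-Parrinello method and the removal of its fictitious mass bias

Claude

*Autonomous unpublished manuscript*

## Abstract

The effect of the fictitious mass $\mu$ on equilibrium averages in Car-Parrinello molecular dynamics (CPMD) is determined, and a correction is derived. Earlier work (J. Chem. Phys. **124**, 044111 (2006)) showed that constant mass corrections leave a force error of first order in $\mu$, but left open its thermodynamic effect and its removal. Here it is proved that this error multiplies the Born-Oppenheimer distribution of the ions by a metric determinant. The remainder is controlled by $\mu^2$ and by the mean excess of the Kohn-Sham energy over its ground-state value. A weight formed from the ionic and fictitious kinetic energies is then shown to reduce the bias from order $\mu$ to order $\mu^2$, without any further electronic-structure calculation. In the worst case, no processing of the same trajectory achieves a higher order. Ergodicity is not assumed, but is supplied by an arbitrarily weak random force that does no work.

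## I. Introduction

In the method of Car and Parrinello [1], the Kohn-Sham orbitals are given an inertia $\mu$ and are propagated with the ions under the Lagrangian

$$
L=\mu\sum_i\langle\dot\psi_i|\dot\psi_i\rangle+\tfrac12\sum_I M_I\dot{\mathbf R}_I^2-E[\{\psi_i\},\{\mathbf R_I\}],\qquad \langle\psi_i|\psi_j\rangle=\delta_{ij}.\tag{1}
$$

Because the ions must accelerate the orbitals, the forces differ systematically from those of Born-Oppenheimer (BO) dynamics [2,3]. Tangney [4] showed that much of the difference survives the best constant correction of the ionic masses. For heavy ice at $\mu=900$ a.u., the surviving error in the molecular forces was about 12%. That paper left three questions open:

- What does this error do to thermodynamic properties?
- Can it be corrected?
- How should the fictitious kinetic energy be used to judge a simulation?

The present paper answers these questions for equilibrium averages. The main result is that the first-order bias is removed by giving each frame of the trajectory the weight

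$$
w=\left(\frac{K_{\rm ion}}{K_{\rm ion}+K_f}\right)^{n/2}.\tag{2}
$$

Here $n$ is the number of ionic coordinates, and $K_{\rm ion}$ and $K_f$ are the ionic and fictitious kinetic energies, both of which are computed in every run. The work is analytical, and no simulations are reported.

## II. Background

Pastore *et al.* [5] explained the stability of CPMD by a gap in its vibrational spectrum. Bornemann and Schütte [6] proved convergence to BO trajectories with error $O(\mu^{1/2})$. An, Lin and Lindsey [7] obtained $O(\mu)$ bounds for a class of polarizable models. These bounds concern fixed time intervals and do not determine equilibrium averages. Numerical comparisons for water found consistent structures in CPMD and BO dynamics [8]. Later methods address the error by changing the dynamics [9–11].

The closest earlier work concerns orbitals that are *constrained* to the ground state. Blöchl [3] showed that the ions then have a position-dependent mass tensor, and related the mean fictitious kinetic energy to its trace. He proposed subtracting this tensor from the ionic masses, but in practice used a constant approximation to it. Bonella *et al.* [11] and, most recently, Sierra, Rotenberg and Bonella [12] derived the invariant measure of the constrained dynamics at finite $\mu$. It contains a determinant of the kind familiar from Fixman's work [13], which disappears as $\mu\to0$.

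The determinant that appears below is therefore not new. However, the orbitals in CPMD are not constrained. They oscillate about a state displaced from the ground state at first order in $\mu$ [4], which is the order of the determinant itself. What is added here is a proof, with an error bound, that the unconstrained dynamics samples the same measure. The correction (2) and its optimality also appear to be new. The usual treatment of such determinants is an explicit compensating potential [13,14], which in CPMD would require the response of the orbitals to every ionic coordinate.

Several tools are borrowed: energy-conserving noise [15], Poisson equations for time averages [16], smooth averaging windows [17], and the near-conservation of a collective quantity of fast oscillators [18].

## III. Theory

In this section the setting and the results are stated. The dynamics of the orbitals and the forces on the ions are then analysed in turn.

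### A. Definitions and results

The ionic coordinates $R$ lie in $\mathbb R^n$ or in a periodic cell. Their velocity is $v$, and $M$ is the matrix of the masses in Eq. (1). The basis set is finite, and $E$ is a smooth function of $R$ and of the projector $x=\sum_i|\psi_i\rangle\langle\psi_i|$. These projectors form a compact manifold $\mathcal G$ in the space of Hermitian matrices, with scalar product $a\cdot b=\operatorname{tr}ab$.

The matrix $\langle\psi_i|\dot\psi_j\rangle$ is conserved. It is taken to be zero, as it is for orbitals started at rest. Then $K_f=\frac12\mu|\dot x|^2$, and the equations of motion are

$$
M\dot v=-\partial_RE+Bv,\qquad \mu\ddot x=-\nabla_xE+\mu N_x(\dot x,\dot x).\tag{3}
$$

The gradient $\nabla_x$ is taken along $\mathcal G$. The constraint term $N_x$ is quadratic in $\dot x$ and normal to $\mathcal G$.

In ordinary CPMD, $B=0$. Some mechanism must make the ions explore their energy surface, and here an antisymmetric random matrix $B(t)$ replaces the usual ergodic hypothesis. Each pair $j<l$ is given three angles of its own, with

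$$
B_{jl}=-B_{lj}=b\sin\theta_1,\qquad \dot\theta_1=\gamma\sin\theta_2,\qquad \dot\theta_2=\gamma\sin\theta_3.\tag{4}
$$

The angles $\theta_3$ are independent Brownian motions with diffusion constant $\gamma>0$. The strength $b>0$ is fixed but may be arbitrarily small. The matrices $B$, $\dot B$ and $\ddot B$ are bounded, and the energy $e=K_{\rm ion}+K_f+E$ is exactly conserved.

Let $U(R)=\min_xE(R,x)$. Since $U\le e$, the ions remain in one connected component $\Omega$ of $\{U\le e\}$. Two assumptions are made.

1. $\Omega$ is compact, and $\nabla U\neq0$ where $U=e$. The energy surface $\Sigma=\{(R,\xi):R\in\Omega,\ \frac12|\xi|^2+U=e\}$ is connected, which is automatic for $n\ge2$.
2. For $R\in\Omega$ the minimizer $x_0(R)$ is unique, and the Hessian of $E$ along $\mathcal G$ is positive definite there.

It follows that $x_0$ is smooth near $\Omega$. With $X_j=\partial_jx_0$, define

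$$
G_{jl}=X_j\cdot X_l,\qquad M_\mu=M+\mu G,\qquad J(R)=\det(1+\mu M^{-1}G)^{1/2}.\tag{5}
$$

The deviation from the ground state is $y=x-x_0(R)$, and the excess energy is $W=E-U$. By compactness and assumption 2, $W$ lies between two positive multiples of $|y|^2$.

Fix a smooth window $\chi\ge0$ with compact support in $(0,1)$ and unit integral. For a run of length $\tau\ge1$, define

$$
\langle\Phi\rangle_{\rm run}=\mathbb E\,\frac1\tau\int_0^\tau\chi(t/\tau)\,\Phi\,dt,\qquad
D=\mathbb E\,\frac1\tau\int_0^\tau W\,dt,\qquad
\mathcal R=\mu^2+D+\tau^{-k}.\tag{6}
$$

The expectation is over the noise, and $k$ is any fixed positive integer. The BO microcanonical average $\langle\cdot\rangle_{\rm BO}$ has density proportional to $(e-U)^{n/2-1}$ on $\Omega$.

Throughout, $\mu$ is sufficiently small. Constants may depend on the system, $b$, $\gamma$, $\chi$, $k$ and finitely many derivatives of the observable. They do not depend on $\mu$, on $\tau$, or on the initial state of energy $e$.

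**Result 1 (the bias).** *For every smooth $\phi(R)$,*

$$
\langle\phi\rangle_{\rm run}=\frac{\langle\phi J\rangle_{\rm BO}}{\langle J\rangle_{\rm BO}}+O(\mathcal R)
=\langle\phi\rangle_{\rm BO}+\frac\mu2\operatorname{Cov}_{\rm BO}\!\left(\phi,\operatorname{tr}M^{-1}G\right)+O(\mathcal R).\tag{7}
$$

**Result 2 (the correction).** *Let $M_*=M+\mu\Delta$, where $\Delta$ is any constant symmetric matrix, and let*

$$
w=\left(\frac{\frac12v^TM_*v}{K_{\rm ion}+K_f}\right)^{n/2},\tag{8}
$$

*with $w=0$ when the denominator vanishes. If $\phi$ is smooth and vanishes near the turning surface $U=e$, then*

$$
\langle\phi w\rangle_{\rm run}=Z\,\langle\phi\rangle_{\rm BO}+O(\mathcal R),\tag{9}
$$

*where $Z=1+O(\mu)$ does not depend on $\phi$.*

The constant $Z$ cancels from relative probabilities and free-energy differences. The choice $\Delta=0$ gives Eq. (2), and the rigid-ion mass corrections may be used for $\mu\Delta$ instead. The canonical version in Section V needs no restriction on the support of $\phi$.

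**Result 3 (the excess energy).** *Suppose that initially $y=\dot y=0$, as for a start from rest in the ground state. There are constants $c,C>0$ such that $W\le C\mu^2$ for $0\le t\le c\mu^{-1/2}$, for every realization of the noise. Hence, taking $k=8$, $\mathcal R=O(\mu^2)$ whenever $\mu^{-1/4}\le\tau\le c\mu^{-1/2}$.*

**Result 4 (optimality).** *No estimator that uses only the positions, orbitals, energies and forces along a trajectory has worst-case error $o(\mu^2)$, even among runs with $D=O(\mu^2)$.*

### B. The dynamics of the orbitals

Energy conservation and Eq. (3) bound $v$, $\dot v$ and $\mu|\dot x|^2$. Let $\Pi_x$ and $\Pi_0$ be the projections onto the tangent spaces of $\mathcal G$ at $x$ and $x_0$. Then $\Pi_x-\Pi_0=O(|y|)$, and the component of $y$ normal to $\mathcal G$ at either point is $O(|y|^2)$.

All errors will be measured by

$$
\sigma=\mu^2+|y|^2+\mu|\dot y|^2.
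$$

This quantity is bounded. Since $\dot x=Xv+\dot y$, each of $\mu|y|$, $\mu^2|\dot y|$ and $\mu|y||\dot x|^2$ is $O(\sigma)$.

It is first shown that $D$ controls $\sigma$ on average. We have $\nabla_xE=O(|y|)$, $\mu\,y\cdot N_x(\dot x,\dot x)=O(|y|^2)$ and $\ddot x_0=O(1)$. Equation (3) therefore gives

$$
\mu|\dot y|^2=\frac d{dt}(\mu\,y\cdot\dot y)+O(\mu^2+|y|^2).
$$

Multiply by $\chi_1(t/\tau)^2$, where $\chi_1$ is smooth, has compact support in $(0,1)$, and equals one on the support of $\chi$. After integration by parts, the derivative term is at most $\frac12\chi_1^2\mu|\dot y|^2+C\mu|y|^2$. Absorbing the first part on the left gives

$$
\mathbb E\,\frac1\tau\int_{t/\tau\in\operatorname{supp}\chi}\sigma\,dt\le C(\mu^2+D).\tag{10}
$$

Result 3 is now proved. Suppose that on some initial interval

$$
|y|+\sqrt\mu\,|\dot y|\le\Lambda\mu,\tag{11}
$$

where $\Lambda\ge1$ will be fixed below and $\Lambda\sqrt\mu\le1$. On this interval $\dot x$ and $\ddot v$ are bounded.

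Transport an orthonormal tangent frame $\epsilon_a$ along $x_0(R(t))$ by $\dot\epsilon_a=\dot\Pi_0\epsilon_a$, and put $\hat y_a=\epsilon_a\cdot y$. The vector $\dot\epsilon_a$ is normal to $\mathcal G$, and $\ddot\epsilon_a$ is bounded. Moreover,

$$
(1-\Pi_0)\dot y=(\Pi_x-\Pi_0)\dot x=O(|y|).
$$

Thus $\ddot{\hat y}_a=\epsilon_a\cdot\ddot y+O(|y|)$. Let $\mathcal K(t)$ be the ground-state Hessian in this frame. Equation (3) becomes

$$
\mu\ddot{\hat y}+\mathcal K\hat y=-\mu a+O(|y|^2+\mu|y|).
$$

Here $a$ is the vector of frame components of $XM^{-1}(-\nabla U+Bv)+\dot Xv$, which differs from $\ddot x_0$ by $O(|y|)$. The vector $\mathcal K^{-1}a$ has two bounded time derivatives. Subtracting the systematic displacement of Ref. [4], by setting $\eta=\hat y+\mu\mathcal K^{-1}a$, therefore leaves

$$
\mu\ddot\eta+\mathcal K\eta=r,\qquad |r|\le C\Lambda^2\mu^2.
$$

The orbital frequencies may cross, so only the total action of the oscillations is used. Put $\Gamma=\mathcal K^{1/4}$ and $\alpha=\Gamma\eta+i\sqrt\mu\,\Gamma^{-1}\dot\eta$. Then

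$$
\dot\alpha=-i\mu^{-1/2}\Gamma^2\alpha+A\alpha+S\bar\alpha+i\mu^{-1/2}\Gamma^{-1}r,
$$

where $A$ and $S$ are the antisymmetric and symmetric parts of $\dot\Gamma\Gamma^{-1}$. Let $\Xi$ be the symmetric solution of $\Gamma^2\Xi+\Xi\Gamma^2=S$. Both $\Xi$ and $\dot\Xi$ are bounded, because $\Gamma$ is uniformly positive and has two bounded derivatives. Differentiation gives

$$
\frac d{dt}|\alpha|^2=2\operatorname{Re}\,\alpha^TS\alpha+O(\mu^{-1/2}|\alpha||r|),
$$

$$
\frac d{dt}\big(i\sqrt\mu\,\alpha^T\Xi\alpha\big)=\alpha^TS\alpha+O(\sqrt\mu\,|\alpha|^2+|\alpha||r|).
$$

The quantity $I=|\alpha|^2-2\operatorname{Re}(i\sqrt\mu\,\alpha^T\Xi\alpha)$ is comparable to $|\alpha|^2$, and it satisfies

$$
\dot I\le C\sqrt\mu\,I+C\Lambda^2\mu^{3/2}\sqrt I,\qquad I(0)=O(\mu^2).
$$

For $t\le\mu^{-1/2}$, Gronwall's inequality yields

$$
|y|+\sqrt\mu\,|\dot y|\le C_1\big(1+\Lambda^2\sqrt\mu\,t\big)\mu,
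$$

with $C_1\ge1$ independent of $\Lambda$. Choose $\Lambda=3C_1$ and $c=\Lambda^{-2}$. For $t\le c\mu^{-1/2}$ the right-hand side is strictly below $\Lambda\mu$. By continuity, Eq. (11) holds on this whole interval, which proves Result 3.

### C. The forces on the ions

It is now shown that, in slightly shifted variables, the ions follow the constrained dynamics of Ref. [3] up to $O(\sigma)$. Equation (11) is no longer assumed.

The momentum of the ions together with their orbitals is

$$
P=Mv+\mu X^T\dot x=M_\mu v+\mu X^T\dot y.
$$

By Eq. (3),

$$
\dot P_j=-(\partial_jE+X_j\cdot\nabla_xE)+(Bv)_j+\mu X_j\cdot N_x(\dot x,\dot x)+\mu\dot X_j\cdot\dot x.
$$

The first bracket is $\partial_jU$ plus the derivative of $W$ along the vector field $\partial_j+(\Pi_xX_j)\cdot\nabla_x$. This field is tangent to the surface $x=x_0(R)$, on which $W$ vanishes to second order. The derivative of $W$ is therefore $O(|y|^2)$.

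The term containing $N_x$ is $O(\mu|y||\dot x|^2)$, because $X_j$ is tangent at $x_0$. Symmetry of the second derivatives of $x_0$ gives $\dot X_j\cdot Xv=\frac12v^T(\partial_jG)v$. Hence

$$
\dot P_j=-\partial_jU+\tfrac12\mu\,v^T(\partial_jG)v+(Bv)_j+\mu\dot X_j\cdot\dot y+O(\sigma).\tag{12}
$$

The terms linear in $\dot y$ need not be $O(\sigma)$, but they are total derivatives to that accuracy. To remove them, define

$$
s=\mu M_\mu^{-1}X^Ty,\qquad Q=R+s,\qquad p=P-\mu\dot X^Ty+Bs,\qquad u=M_\mu(Q)^{-1}p.
$$

Both $s$ and $p-P$ are $O(\sigma)$, and $\dot s=\mu M_\mu^{-1}X^T\dot y+O(\sigma)$. It follows that

$$
u=v+\dot s+O(\sigma).\tag{13}
$$

Since $\ddot X$ and $\dot B$ are bounded, $\dot p=\dot P-\mu\dot X^T\dot y+B\dot s+O(\sigma)$. Replacing $v$ by $u$ in the term of Eq. (12) that contains $G$ costs $O(\mu^2|\dot y|+\sigma)=O(\sigma)$. With

$$
H_\mu(Q,p)=\tfrac12p^TM_\mu(Q)^{-1}p+U(Q),
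$$

the result is

$$
\dot Q=\partial_pH_\mu+O(\sigma),\qquad \dot p=-\partial_QH_\mu+B\,\partial_pH_\mu+O(\sigma).\tag{14}
$$

Finally, $H_\mu$ and $e$ both equal $\frac12v^TM_\mu v+\mu Xv\cdot\dot y+U(R)+O(\sigma)$. Therefore

$$
H_\mu(Q,p)=e+O(\sigma)\tag{15}
$$

at all times, so that the errors in Eq. (14) do not accumulate in the energy.

## IV. Equilibrium averages

In this section it is shown that, for every smooth $\Phi(R,v)$,

$$
\langle\Phi\rangle_{\rm run}=\nu_\mu(\Phi)+O(\mathcal R),\tag{16}
$$

where $\nu_\mu$ is the probability measure

$$
\nu_\mu\propto\delta\big(\tfrac12v^TM_\mu v+U-e\big)\det M_\mu\,dR\,dv.
$$

Integration over $v$ gives a density proportional to $J\,(e-U)^{n/2-1}$, so Eq. (16) contains Result 1.

By Eq. (13) and $|\dot s|^2=O(\sigma)$,

$$
\Phi(Q,u)=\Phi(R,v)+\frac d{dt}\big(s\cdot\partial_v\Phi\big)+O(\sigma).
$$

After an integration by parts, Eq. (10) allows $\Phi(R,v)$ to be replaced by $\Phi(Q,u)$ in Eq. (16).

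Consider Eq. (14) without its error terms, together with Eq. (4). This process conserves $H_\mu$. It also preserves $dQ\,dp\,d\theta$, because $\operatorname{tr}BM_\mu^{-1}=0$. Thus $\nu_\mu$, with uniformly distributed angles, is invariant. In the variable $\xi=M_\mu^{-1/2}p$ its energy surface is $\Sigma$ for every $\mu$. Its generator $\mathcal L_\mu$ therefore acts on one fixed compact connected manifold $\mathcal N$, the product of $\Sigma$ and the torus of the angles. It has the form

$$
\mathcal L_\mu=\mathcal L_0+\mu\mathcal D_\mu,\qquad \mathcal L_0=Y+\gamma\sum\partial_{\theta_3}^2.
$$

Here $Y$ and $\mathcal D_\mu$ are vector fields, and $\mathcal D_\mu$ is smooth uniformly in $\mu$.

*The Poisson equation.* It will be needed that $\mathcal L_0g=f-\nu_0(f)$ has a smooth solution for every smooth $f$, with each derivative of $g$ bounded in terms of finitely many derivatives of $f$. For $n=1$ there is no noise, $\Sigma$ is a single periodic orbit, and one integration suffices.

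For $n\ge2$, Hörmander's theorem [19] is used. If the iterated brackets of $Y$ and the $\partial_{\theta_3}$ span every tangent space, then $\mathcal L_0$ and its adjoint are hypoelliptic. They also obey Sobolev estimates $\|g\|_{m+\varepsilon}\le C_m(\|\mathcal L_0g\|_m+\|g\|_m)$ for some $\varepsilon>0$.

To check the bracket condition, note that one and two brackets of $Y$ with $\partial_{\theta_3}$ give multiples of $\cos\theta_3\,\partial_{\theta_2}$ and $\sin\theta_3\,\partial_{\theta_2}$. Combining them with smooth coefficients gives $\partial_{\theta_2}$. The same step gives $\partial_{\theta_1}$, and then the fields $V_A=(Av)\cdot\partial_p$ for all constant antisymmetric $A$, where $v=M^{-1}p$. Subtraction from $Y$ leaves $Y_H=v\cdot\partial_Q+F\cdot\partial_p$, with $F=-\nabla U$. One has

$$
[V_A,Y_H]=(M^{-1}Av)\cdot\partial_Q-(AM^{-1}F)\cdot\partial_p.
$$

There are two cases.

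- If $v\ne0$, the $V_A$ span $n-1$ momentum directions. The position components $M^{-1}Av$ and $v$ span $n$ directions, since $v^TMv>0$.
- If $v=0$, then $F\neq0$. The vectors $AM^{-1}F$ and $F$ span $n$ momentum directions. The position components $-2M^{-1}AM^{-1}F$ of $[[V_A,Y_H],Y_H]$ span $n-1$ directions.

In both cases all $2n-1$ directions of $\Sigma$ are obtained.

The Sobolev estimates and compactness now show that $\mathcal L_0$ has closed range. If $\mathcal L_0^*h=0$, then $h$ is smooth. Multiplying by $h$ and integrating gives $\partial_{\theta_3}h=0$, and then $Yh=0$. All brackets annihilate $h$, so $h$ is constant. The range thus consists of the functions of zero mean, and the same estimates give the required bounds.

*Averaging.* Given a smooth $f$ on $\mathcal N$, solve

$$
\mathcal L_0g_0=f-c_0,\qquad \mathcal L_0g_1=-\mathcal D_\mu g_0-c_1,
$$

with the constants chosen to make each right-hand side have zero mean. For $g=g_0+\mu g_1$,

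$$
\mathcal L_\mu g=f-c_0-\mu c_1+O(\mu^2).
$$

Averaging over $\nu_\mu$ shows that $c_0+\mu c_1=\nu_\mu(f)+O(\mu^2)$.

Extend $f$ and $g$ smoothly away from $\mathcal N$. By Eq. (15), the true trajectory stays within $O(\sigma)$ of $\mathcal N$. Equation (14) and Itô's formula then give

$$
dg=\big(f-\nu_\mu(f)+O(\sigma)\big)dt+d(\text{martingale}).
$$

Write $\mathcal A_\chi[f]$ for the average in Eq. (6) with window $\chi$. Integration by parts and Eq. (10) yield

$$
\mathcal A_\chi[f]=\nu_\mu(f)\int\chi-\tau^{-1}\mathcal A_{\chi'}[g]+O(\mu^2+D).
$$

The same identity applies to $\mathcal A_{\chi'}[g]$, and every derivative of $\chi$ has zero integral. After $k$ applications the remaining term is $O(\tau^{-k})$. Taking $f=\Phi(Q,M_\mu^{-1/2}\xi)$ proves Eq. (16).

## V. Correcting the averages

The idea behind Result 2 is that the thermal velocity is a random vector with which the run continually probes $G$. The fictitious kinetic energy is thus a stochastic trace estimate, in the manner of Hutchinson [20].

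Suppose that $e-U\ge K_{\min}>0$ on the support of $\phi$, and set

$$
\Phi(R,v)=\phi(R)\,\zeta(v)\left(\frac{v^TM_*v}{2(e-U)}\right)^{n/2}.
$$

The smooth cutoff $\zeta$ vanishes near $v=0$ and equals one when $K_{\rm ion}\ge K_{\min}/4$. Then $\Phi$ is smooth, uniformly in $\mu$.

Along the trajectory, $K_{\rm ion}+K_f=e-U-W$ and $K_f\le C\mu+\sigma$. If $\sigma$ is below a small constant, then $\zeta=1$ on the support of $\phi$, and $\phi w=\Phi+O(\sigma)$. For larger $\sigma$ this estimate still holds, because $w$ and $\Phi$ are bounded. Equations (10) and (16) therefore give

$$
\langle\phi w\rangle_{\rm run}=\nu_\mu(\Phi)+O(\mathcal R).
$$

Under $\nu_\mu$, at fixed $R$, one has $v=\sqrt{2(e-U)}\,M_\mu^{-1/2}\hat\xi$, with $\hat\xi$ uniform on the unit sphere. Again $\zeta=1$ on the support of $\phi$. The mean of $\hat\xi\hat\xi^T$ is the identity divided by $n$, so the factor multiplying $\phi$ has the mean

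$$
\begin{aligned}
\overline{\big(1+\mu\,\hat\xi^TM_\mu^{-1/2}(\Delta-G)M_\mu^{-1/2}\hat\xi\big)^{n/2}}
&=1+\tfrac\mu2\operatorname{tr}M_\mu^{-1}(\Delta-G)+O(\mu^2\|\Delta-G\|^2)\\
&=J_*/J(R)+O(\mu^2\|\Delta-G\|^2),
\end{aligned}\tag{17}
$$

where $J_*=\det(M^{-1}M_*)^{1/2}$. This cancels the factor $J$ in $\nu_\mu$ and proves Result 2, with $Z=J_*/\langle J\rangle_{\rm BO}$. The error in Eq. (17) is quadratic in the departure from the rigid-ion limit, which is the reason for allowing $\Delta\neq0$.

*Runs of unlimited length.* Results 1 and 2 hold for every $\tau\ge1$, and $D$ can be estimated by occasional minimizations. Alternatively, a run may be divided into segments of the length allowed by Result 3. Each segment is restarted at the current $R$ with $x=x_0$ and $\dot x=Xv$, in the spirit of Ref. [21], and with $v$ chosen to give energy $e$. The windowed segment averages are bounded, and each has a conditional bias $O(\mu^2)$ given the past. The strong law for martingale differences then applies. Almost surely, every limit point of their running mean satisfies Eq. (7) or Eq. (9) with $\mathcal R$ replaced by $\mu^2$.

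*Canonical averages.* Suppose that $n\ge3$ and that assumption 2 holds throughout a periodic cell. Following Dettmann and Morriss [22], run Eq. (3) at $e=0$ with $E$ replaced by

$$
\tilde E=-K_0\,\exp(-E/K_0),\qquad K_0=(n/2-1)k_BT.
$$

This multiplies the ionic and orbital forces by one scalar and changes neither $x_0$ nor $G$. There is no turning surface, and the BO density is proportional to $\exp(-U/k_BT)$. Result 2 now applies to every smooth $\phi$, including $\phi=1$. Under the conditions of Result 3,

$$
\frac{\langle\phi w\rangle_{\rm run}}{\langle w\rangle_{\rm run}}
=\frac{\int\phi\,\exp(-U/k_BT)\,dR}{\int \exp(-U/k_BT)\,dR}+O(\mu^2).\tag{18}
$$

## VI. The limit of accuracy

Result 4 is proved by constructing two systems with the same Car-Parrinello trajectory and different BO averages.

Take $n=1$ and $M=1$, so that $B=0$. Take one real orbital in a basis of two functions. Then $\mathcal G$ is a circle, and $x$ will denote arc length on it. Let $f$ be a fixed smooth function on the circle with a unique minimum at zero, near which $f(z)=z^2/2$. For $\kappa=1,2$, define

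$$
E_\kappa=\tfrac12\omega_\kappa^2R^2+\kappa f(x-\beta_\kappa R),\qquad
\beta_\kappa=1-\frac\mu\kappa,\qquad \omega_\kappa^2=1+\mu-\frac{\mu^2}\kappa.
$$

Both systems satisfy the assumptions uniformly in $\mu$. On the line $x=R$, for bounded $R$ and small $\mu$,

$$
-\partial_RE_\kappa=-R,\qquad -\partial_xE_\kappa=-\mu R,\qquad E_\kappa=\tfrac12(1+\mu)R^2.
$$

Consequently,

$$
x(t)=R(t)=\sqrt{\frac{2e}{1+\mu}}\;\cos t
$$

solves Eq. (3) in both systems, with identical forces and energies. Also $W=\mu^2R^2/(2\kappa)$, so $D=O(\mu^2)$ for all $\tau$.

The BO densities, however, are $\pi^{-1}(\ell_\kappa^2-R^2)^{-1/2}$ with $\ell_\kappa^2=2e/\omega_\kappa^2$, and

$$
\ell_1^2-\ell_2^2=e\mu^2+O(\mu^3).
$$

The two values of $\langle R^2\rangle_{\rm BO}$ therefore differ by $\frac12e\mu^2+O(\mu^3)$. The logarithmic derivative of the density with respect to $\ell^2$ is $-1/[2(\ell^2-R^2)]$, which varies with $R$. Hence the relative probability of two narrow interior bins at different $|R|$ also differs at order $\mu^2$.

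An estimator receives the same data from both systems, so it errs by at least half the difference for one of them. This proves Result 4. The argument does not exclude higher accuracy from extra information, such as ground-state minimizations or runs at several values of $\mu$.

## VII. Discussion

Equation (7) shows that the first-order bias vanishes for all configurational observables exactly when $\operatorname{tr}M^{-1}G$ is constant on $\Omega$. Rescaling the masses by $O(\mu)$ changes this trace only by $O(\mu)$. The usual mass corrections therefore leave the first-order bias unchanged.

The bias is present even in the simplest model of a reaction. Take one orbital with the Hamiltonian $\begin{pmatrix}\lambda R&d\\ d&-\lambda R\end{pmatrix}$, together with a confining potential for $R$. Then

$$
G=\frac{\lambda^2d^2}{2(d^2+\lambda^2R^2)^2}.
$$

The avoided crossing is overpopulated, relative to distant configurations, by the factor $(1+\mu\lambda^2/2Md^2)^{1/2}$. No constant mass removes this factor.

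The size of the bias can be expressed through a familiar quantity. For doubly occupied orbitals, $G_{jj}=2\sum_i\|(1-x)\partial_j\psi_i\|^2$. The diagonal Born-Oppenheimer correction [23] of the Kohn-Sham determinant is thus $E_{\rm DBOC}=\frac12\hbar^2\operatorname{tr}M^{-1}G$. In the canonical case, the uncorrected simulation samples the potential

$$
U-\frac{\mu k_BT}{\hbar^2}\,E_{\rm DBOC}+O(\mu^2).\tag{19}
$$

The prefactor is about $0.86$ at $\mu=900$ a.u. and 300 K. Only variations of $E_{\rm DBOC}$ matter. This suggests why the large force errors of Ref. [4] are compatible with the insensitive structure found in Ref. [8]. It also suggests that caution is most needed where orbitals rearrange rapidly.

For a free-energy profile, the correction to each smooth bin is $-k_BT$ times the logarithm of the mean weight in that bin, up to a constant and $O(\mathcal R)$. When $K_{\rm ion}$ is close to $nk_BT/2$, Eq. (2) makes this approximately the mean of $K_f$ in the bin. As a rule of thumb, a barrier is therefore underestimated by the rise in mean fictitious kinetic energy on the way to its top.

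The results have the following limits.

- The constants depend on the system size, the basis, the electronic Hessian and the strength of the random force. They have not been evaluated for any material.
- The estimates concern bias. The variance of $w$ can grow with system size.
- Time-step errors, metals, and thermostats other than those described here are not treated.
- The weight corrects equilibrium averages, but not time correlation functions.

## VIII. Conclusions

The part of the Car-Parrinello force error that survives mass corrections changes equilibrium averages at first order in $\mu$, by the amount given in Eq. (7). A weight built from the kinetic energies of the run removes this change. The remaining bias is of order $\mu^2$ whenever the mean excess Kohn-Sham energy is of that order and the run is long enough, and these conditions have been proved for runs started in the ground state. In the worst case, no processing of the trajectory alone improves on this order.

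## References

1. R. Car and M. Parrinello, Phys. Rev. Lett. **55**, 2471 (1985).
2. P. Tangney and S. Scandolo, J. Chem. Phys. **116**, 14 (2002).
3. P. E. Blöchl, Phys. Rev. B **65**, 104303 (2002).
4. P. Tangney, J. Chem. Phys. **124**, 044111 (2006).
5. G. Pastore, E. Smargiassi and F. Buda, Phys. Rev. A **44**, 6334 (1991).
6. F. A. Bornemann and C. Schütte, Numer. Math. **78**, 359 (1998).
7. D. An, L. Lin and M. Lindsey, arXiv:2010.07508.
8. I-F. W. Kuo, C. J. Mundy, M. J. McGrath and J. I. Siepmann, J. Chem. Theory Comput. **2**, 1274 (2006).
9. T. D. Kühne, M. Krack, F. R. Mohamed and M. Parrinello, Phys. Rev. Lett. **98**, 066401 (2007).
10. A. M. N. Niklasson, arXiv:1705.10845.
11. S. Bonella, A. Coretti, R. Vuilleumier and G. Ciccotti, Phys. Chem. Chem. Phys. **22**, 10775 (2020).
12. P. Sierra, B. Rotenberg and S. Bonella, arXiv:2611.16605, in particular Eq. (S16).
13. M. Fixman, Proc. Natl. Acad. Sci. USA **71**, 3050 (1974).
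14. P. Plecháč and M. Rousset, arXiv:0905.4737.
15. E. Faou and T. Lelièvre, Math. Comp. **78**, 2047 (2009).
16. J. C. Mattingly, A. M. Stuart and M. V. Tretyakov, SIAM J. Numer. Anal. **48**, 552 (2010).
17. E. Cancès *et al.*, J. Chem. Phys. **121**, 10346 (2004).
18. G. Benettin, L. Galgani and A. Giorgilli, Commun. Math. Phys. **121**, 557 (1989).
19. L. Hörmander, Acta Math. **119**, 147 (1967).
20. M. F. Hutchinson, Commun. Stat. Simul. Comput. **18**, 1059 (1989).
21. D. K. Remler and P. A. Madden, Mol. Phys. **70**, 921 (1990).
22. C. P. Dettmann and G. P. Morriss, Phys. Rev. E **54**, 2495 (1996); see also P. Collins, G. S. Ezra and S. Wiggins, arXiv:1004.4294.
23. N. C. Handy, Y. Yamaguchi and H. F. Schaefer III, J. Chem. Phys. **84**, 4481 (1986).
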